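# The Affine Structure of the Brownian Signature via Cauchy's Estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber, Attal and Sotnikov (2026a) proved that the conditional Fourier–Laplace transform of the time-augmented Brownian signature has an entire signature expansion and that its logarithm has a local one. They also characterized the coefficients by a linear and a Riccati equation on the extended tensor algebra. We give a short, self-contained proof of these results, with the same class of exponents, the same estimates and the same uniqueness classes. The transform extends to an entire function of finitely many complex variables. Both expansions are then Taylor series in one dilation parameter, the estimates come from Cauchy's inequalities, and the equations come from differentiating a finite-dimensional Kolmogorov equation at the origin. The argument also gives the exact domain of convergence of the logarithmic expansion.

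## 1 Introduction

Let $W$ be a real Brownian motion with filtration $(\mathcal F_t)$. Let $\mathbb W_{s,t}$ be the Stratonovich signature of $r\mapsto(r,W_r)$ over $[s,t]$, and write $\mathbb W_t=\mathbb W_{0,t}$. Its coordinates are indexed by words in the letters $\mathtt 0$ (time) and $\mathtt 1$ (space). Given $T>0$ and a finite complex combination of words $\mathbf p$, we study

$$u(t,\mathbb X)=\mathbb E\big[\exp\langle \mathbf p,\mathbb X\otimes\mathbb W_{t,T}\rangle\big],\qquad t\in[0,T].$$

Abi Jaber, Attal and Sotnikov (2026a), cited below as AAS, introduced a class $\mathcal B$ of exponents (Definition 4.2) and proved three main theorems for $\mathbf p\in\mathcal B$. We state them informally here, each with a pointer to the precise version that we prove. The first involves the linear equation

$$\dot{\mathbf u}_t+\mathscr L\mathbf u_t=0,\qquad \mathbf u_T=\exp^{\sqcup\!\sqcup}(\mathbf p),\qquad\text{where }\ \mathscr L\ell=\ell|_{\mathtt 0}+\tfrac12\ell|_{\mathtt{11}}.\tag{1.1}$$

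**Theorem 1** (Theorems 4.4, 5.1 and 5.3). *Equation (1.1) has exactly one admissible solution. For every group-like $\mathbb X$, the series $\langle\mathbf u_t,\mathbb X\rangle$ converges to $u(t,\mathbb X)$. In particular, $\mathbb E[\exp\langle\mathbf p,\mathbb W_T\rangle\mid\mathcal F_t]=\langle\mathbf u_t,\mathbb W_t\rangle$.*

The second involves the Riccati equation

$$\dot{\boldsymbol\psi}_t+\mathscr L\boldsymbol\psi_t+\tfrac12(\boldsymbol\psi_t|_{\mathtt 1})^{\sqcup\!\sqcup2}=0,\qquad\boldsymbol\psi_T=\mathbf p.\tag{1.2}$$

**Theorem 2** (Theorems 4.5 and 5.4). *If $u(\cdot,\varnothing)$ has no zero, then (1.2) has exactly one admissible solution, and $\mathbb E[\exp\langle\mathbf p,\mathbb W_T\rangle\mid\mathcal F_t]=\exp\langle\boldsymbol\psi_t,\mathbb W_t\rangle$ up to a positive stopping time.*

The third removes the stopping time by moving the center of the expansion.

**Theorem 3** (Theorem 5.5). *If $u$ does not vanish at group-like elements, then $\mathbb E[\exp\langle\mathbf p,\mathbb W_T\rangle\mid\mathcal F_t]=\exp\big((\boldsymbol\psi^{\mathbb W_t}_t)^\varnothing\big)$ for every $t$. Here $\boldsymbol\psi^{\mathbb X}$ solves (1.2) with $\mathbf p$ replaced by its left shift by $\mathbb X$.*

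### 1.1 Background and related literature

Equations of this type appear in Cuchiero, Svaluto-Ferro and Teichmann (2026). They interpret them as the dynamics of the expansion coefficients of a Kolmogorov equation and of its Cole–Hopf transform, and they prove existence in one-dimensional settings. We use this viewpoint and their seminorm $\|\cdot\|_{\mathbb X}$. Cuchiero, Primavera and Svaluto-Ferro (2024) develop a related theory for holomorphic functions of jump-diffusions.

For path-dependent exponents, the only earlier proof we know is that of AAS. It is also the one invoked in the application to control by Abi Jaber, Attal and Sotnikov (2026b). We keep three ideas of AAS: domination by the two leading terms of $\mathbf p$ (Proposition 4.3), the martingale argument for uniqueness, and recentering. For uniqueness, AAS rely on an Itô formula of Abi Jaber, Gérard and Huang (2024) and on an identification argument of Aqsha, Bank and Sánchez-Betancourt (2026). We prove the cases needed here directly.

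Our main tool is classical. It sends a holomorphic function to the collection of its iterated left-invariant derivatives. This is the generating series of Fliess (1981), and it is the Taylor map that Driver, Gross and Saloff-Coste (2009) study on nilpotent groups with the help of complex dilations. Formula (A.1) is an elementary Duhamel expansion, for which we claim no novelty. Our contribution is to show that these tools replace most of the original proof.

### 1.2 Strategy and consequences

AAS expand the exponential under the expectation and then estimate infinite tensor series. We take the expectation first, treating the coordinates of $\mathbb X$ up to level $\deg\mathbf p$ as independent complex variables. Existence and all estimates are then questions in finite dimensions.

| Step | In AAS | Here |
|---|---|---|
| Signature bound | Lyndon words, Radford's theorem, induction | One explicit integral |
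| Convergence and bounds on shifts | Separate estimates for a random shuffle exponential and for its shifts | Cauchy's inequalities |
| Linear equation | Time reversal, an Itô formula for inverse signatures, interchanges of sums and integrals, separation of coefficients by group-like elements | The ordinary Itô formula, then differentiation at the origin |
| Recentering | Stability of $\mathcal B$ under shifts | A change of variable in one inequality |

We also find that the series for $\boldsymbol\psi_t$ converges absolutely at $\mathbb X$ exactly when $u(t,\cdot)$ has no zero on the dilates of $\mathbb X$ by the closed unit disc. We do not revisit the saddle-point asymptotics or the volatility application of AAS.

**Outline.** Section 2 shows the idea in one variable, and Section 3 introduces the Taylor map. Section 4 constructs the expansions. Section 5 treats the equations. Appendix A proves the signature bound.

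## 2 The one-variable case: the core idea

This section is motivation only. Let $p$ be a polynomial of even degree $d\ge2$ whose leading coefficient has negative real part. Then

$$\operatorname{Re}p(x+y)\le C(1+|x|)^d,\qquad x\in\mathbb C,\ y\in\mathbb R.$$

Hence $u(t,x)=\mathbb E[e^{p(x+W_{T-t})}]$ is entire in $x$, and Cauchy's inequalities control its Taylor series. Differentiating the heat equation at $x=0$ gives a linear system for the derivatives $\partial_x^ku(t,0)$. Doing the same for $\log u$ gives a Riccati system.

For signatures, $x$ becomes a truncated tensor and $\partial_x$ is replaced by two vector fields.

## 3 Preliminaries on signatures

### 3.1 Tensor algebra and the Brownian signature

A tensor is a formal sum $\ell=\sum_v\ell^v\,v$ over words, with complex coefficients. We write $\varnothing$ for the empty word, $|v|$ for length and $\otimes$ for concatenation. Among the words with $\ell^v\ne0$, the largest length is $\deg\ell$, and the largest number of letters $i$ is $\deg_i\ell$.

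Right shifts are given by $\ell|_w=\sum_v\ell^{vw}v$, so that $(\ell|_v)|_w=\ell|_{wv}$. The shuffle product is the commutative, associative, graded product determined by

$$(\ell\sqcup\!\sqcup\,\ell')^\varnothing=\ell^\varnothing\ell'^\varnothing,\qquad(\ell\sqcup\!\sqcup\,\ell')|_i=\ell|_i\sqcup\!\sqcup\,\ell'+\ell\sqcup\!\sqcup\,\ell'|_i,\quad i\in\{\mathtt0,\mathtt1\}.\tag{3.1}$$

Set $\exp^{\sqcup\!\sqcup}\ell=\sum_k\ell^{\sqcup\!\sqcup k}/k!$. Two tensors with the same exponential differ by an element of $2\pi\mathrm i\mathbb Z\,\varnothing$, as one sees by considering a shortest nonempty word in their difference.

The set $G$ of group-like elements consists of the real tensors $\mathbb X$ with $\mathbb X^\varnothing=1$ and $\langle v\sqcup\!\sqcup\, w,\mathbb X\rangle=\mathbb X^v\mathbb X^w$ for all words $v,w$. Here

$$\langle\ell,\mathbb X\rangle_k=\sum_{|v|=k}\ell^v\mathbb X^v,\qquad\|\ell\|_{\mathbb X}=\sum_{k\ge0}|\langle\ell,\mathbb X\rangle_k|,\qquad\langle\ell,\mathbb X\rangle=\sum_{k\ge0}\langle\ell,\mathbb X\rangle_k,$$

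the last sum being defined when $\|\ell\|_{\mathbb X}<\infty$.

The signature starts at $\varnothing$ and satisfies $\mathbb W^\varnothing=1$, $d\mathbb W^{v\mathtt0}=\mathbb W^v dt$ and $d\mathbb W^{v\mathtt1}=\mathbb W^v\circ dW$. It takes values in $G$ and obeys Chen's identity $\mathbb W_t=\mathbb W_s\otimes\mathbb W_{s,t}$. The increment $\mathbb W_{s,t}$ is independent of $\mathcal F_s$ and has the law of $\mathbb W_{t-s}$.

### 3.2 Holomorphic functions and the Taylor map

Fix $N\ge1$. Let $E$ be the set of complex tensors $x$ truncated at level $N$, with $x^\varnothing=1$. In the coordinates $(x^v)_{1\le|v|\le N}$, it is a finite-dimensional complex space with origin $\varnothing$ and norm

$$M(x)=\max_{1\le|v|\le N}|x^v|.$$

A function on $E$ is evaluated at a longer tensor by truncating it. For $z\in\mathbb C$, the dilation $\delta_z$ multiplies $x^v$ by $z^{|v|}$. Define

$$D_i=\sum_{|v|<N}x^v\frac{\partial}{\partial x^{vi}},\qquad D_{i_1\dots i_k}=D_{i_1}\cdots D_{i_k},\qquad D_\varnothing=\mathrm{Id},\qquad A=D_{\mathtt0}+\tfrac12D_{\mathtt{11}}.$$

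For $x\in E$, the process $x\otimes\mathbb W$ satisfies the same differential equations as $\mathbb W$. For entire $f$, the ordinary Itô formula therefore reads

$$df(x\otimes\mathbb W_s)=(Af)(x\otimes\mathbb W_s)\,ds+(D_{\mathtt1}f)(x\otimes\mathbb W_s)\,dW_s.\tag{3.2}$$

The *Taylor map* sends a function $f$, holomorphic near $\varnothing$, to the tensor

$$f^\sharp=\sum_v(D_vf)(\varnothing)\;v,$$

where $v$ ranges over words of all lengths.

**Lemma 3.1.** *Let $f$ and $g$ be holomorphic near $\varnothing$.*

1. *$(D_wf)^\sharp=f^\sharp|_w$ for every word $w$, and $\langle\ell,\cdot\rangle^\sharp=\ell$ if $\deg\ell\le N$.*
2. *$(fg)^\sharp=f^\sharp\sqcup\!\sqcup\, g^\sharp$ and $(e^f)^\sharp=\exp^{\sqcup\!\sqcup}(f^\sharp)$.*
3. *For $\mathbb X\in G$, the Taylor series of $z\mapsto f(\delta_z\mathbb X)$ at $0$ is $\sum_k\langle f^\sharp,\mathbb X\rangle_k\,z^k$.*

*Proof.* Part 1 follows from $D_vD_w=D_{vw}$ and $D_i\langle\ell,\cdot\rangle=\langle\ell|_i,\cdot\rangle$.

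By the Leibniz rule, $(fg)^\sharp|_i=(g\,D_if)^\sharp+(f\,D_ig)^\sharp$. This is the recursion (3.1), so the product formula follows by induction on word length. Differentiating $\sum_kf^k/k!$ term by term gives the exponential formula.

In part 3, the coefficient of $z^k$ on either side is linear in $f$ and involves only derivatives of order at most $k$ at $\varnothing$. So it suffices to treat a monomial $f=x^{v_1}\cdots x^{v_j}$. By parts 1 and 2, $f^\sharp=v_1\sqcup\!\sqcup\cdots\sqcup\!\sqcup\, v_j$. Since $\mathbb X\in G$, both sides equal $z^{|v_1|+\dots+|v_j|}\,\mathbb X^{v_1}\cdots\mathbb X^{v_j}$. ∎

Write $\|f\|_{\mathbb X}=\|f^\sharp\|_{\mathbb X}$. By part 3, this is the sum of the moduli of the Taylor coefficients of $z\mapsto f(\delta_z\mathbb X)$. In particular, $\|fg\|_{\mathbb X}\le\|f\|_{\mathbb X}\|g\|_{\mathbb X}$. If $f$ is entire, Cauchy's inequalities on the circle $|z|=2$ and evaluation at $z=1$ give

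$$\|f\|_{\mathbb X}\le2\sup_{M(x)\le2^NM(\mathbb X)}|f(x)|,\qquad\langle f^\sharp,\mathbb X\rangle=f(\mathbb X),\qquad\mathbb X\in G.\tag{3.3}$$

We use two standard consequences of Cauchy's integral formula. If $f(t,x)$ is jointly continuous and holomorphic in $x$, then so is each $D_vf$. If $\partial_tf$ also has these properties, then every coordinate of $f(t,\cdot)^\sharp$ is $C^1$ in $t$, and $\partial_t$ commutes with $\sharp$.

## 4 Expansions of the Fourier–Laplace transform and of its logarithm

From now on, $N=\deg\mathbf p$ and $d=\deg_{\mathtt1}\mathbf p$, with $N=1$ and $d=0$ if $\mathbf p$ is constant. Thus $M$ is the quantity $M_{\mathbf p}$ of AAS. Constants $C$ depend only on $\mathbf p$, $T$ and their subscripts, and may change from line to line.

### 4.1 Admissible exponents

We begin with a version of Lemma 4.1 of AAS.

**Lemma 4.1.** *Let $w$ be a word with $k$ letters $\mathtt1$. Almost surely,*

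$$|\mathbb W_h^w|\le C_w\Big(|W_h|^k+\int_0^h|W_s|^k\,ds\Big),\qquad h\in[0,2T].$$

*If $w$ ends with $\mathtt0$, the term $|W_h|^k$ can be omitted.*

*Proof.* See Appendix A. ∎

**Definition 4.2** (AAS). The class $\mathcal B$ consists of the tensors

$$\mathbf p=-\alpha(\mathtt1^{2n}+\mathbf q)-\beta(\mathtt1^{2m}+\mathbf r)\mathtt0+\alpha\beta\,\mathbf s+\gamma\varnothing.$$

Here $m,n\ge1$ and $\gamma\in\mathbb C$, and each of $\alpha,\beta$ is zero or has positive real part. The tensors $\mathbf q,\mathbf r,\mathbf s$ have finite degree, $\mathbf q$ does not involve the letter $\mathtt0$, and

$$\deg_{\mathtt1}\mathbf q<2n,\qquad\deg_{\mathtt1}\mathbf r<2m,\qquad\deg_{\mathtt1}\mathbf s<2m\wedge2n.$$

The next inequality is the only property of $\mathcal B$ that we use.

**Proposition 4.3.** *Let $\mathbf p\in\mathcal B$. Almost surely,*

$$\operatorname{Re}\langle\mathbf p,x\otimes\mathbb W_h\rangle\le C(1+M(x))^d,\qquad x\in E,\ h\in[0,2T].\tag{4.1}$$

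*Proof.* The case $\alpha=\beta=0$ is trivial, so assume $d\ge2$. In the sum

$$\langle\mathbf p,x\otimes\mathbb W_h\rangle=\sum_{v,w}\mathbf p^{vw}x^v\,\mathbb W_h^w,$$

set aside the pairs $(v,w)=(\varnothing,\mathtt1^{2n})$ and $(\varnothing,\mathtt1^{2m}\mathtt0)$. In every other nonzero term, either $w$ is empty or one of the following holds:

- $\alpha\ne0$ and $w=\mathtt1^k$ with $k<2n$, so that $\mathbb W_h^w=W_h^k/k!$;
- $\beta\neq0$, and $w$ ends with $\mathtt0$ and has fewer than $2m$ letters $\mathtt1$;
- $\alpha\beta\ne0$, and $w$ has fewer than $2m\wedge2n$ letters $\mathtt1$.

Put $a=\operatorname{Re}\alpha/(2n)!$ and $b=\operatorname{Re}\beta/(2m)!$. Lemma 4.1 gives, with $\lambda=C(1+M(x))$,

$$\operatorname{Re}\langle\mathbf p,x\otimes\mathbb W_h\rangle\le\lambda+\big(\lambda|\alpha||W_h|^{2n-1}-aW_h^{2n}\big)+\int_0^h\big(\lambda|\beta||W_s|^{2m-1}-bW_s^{2m}\big)\,ds.$$

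The first bracket is zero if $\alpha=0$. Otherwise $a>0$ and $2n\le d$. The bracket is then negative for $|W_h|>\lambda|\alpha|/a$, so it is at most $(\lambda|\alpha|)^{2n}/a^{2n-1}$. The integrand is bounded in the same way. ∎

### 4.2 Entire expansion of the transform

Let $F=\exp\langle\mathbf p,\cdot\rangle$, and extend the transform to $E$ by

$$u(t,x)=\mathbb E\,F(x\otimes\mathbb W_{T-t}).$$

The integrand is continuous in $(t,x)$ and entire in $x$. By (4.1), its modulus is at most $\exp(C(1+M(x))^d)$. By dominated convergence and Morera's theorem, $u$ has the same three properties. Chen's identity and independence of increments give

$$u(t,x\otimes\mathbb W_s)=\mathbb E\big[F(x\otimes\mathbb W_{s+T-t})\mid\mathcal F_s\big],\qquad s,t\in[0,T].\tag{4.2}$$

**Theorem 4.4.** *Let $\mathbf p\in\mathcal B$ and $\mathbf u_t=u(t,\cdot)^\sharp$. For all $t\in[0,T]$, all $\mathbb X\in G$ and all words $v$,*

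$$\|\mathbf u_t|_v\|_{\mathbb X}\le C_v\,(1+M(\mathbb X))^{|v|}\exp\big(C(1+M(\mathbb X))^d\big),\tag{4.3}$$

*with $C_\varnothing=1$. Moreover, $u(t,\mathbb X)=\langle\mathbf u_t,\mathbb X\rangle$ and $\mathbb E[\exp\langle\mathbf p,\mathbb W_T\rangle\mid\mathcal F_t]=\langle\mathbf u_t,\mathbb W_t\rangle$.*

*Proof.* The operator $D_v$ has order at most $|v|$ and polynomial coefficients of degree at most $|v|$. Cauchy's inequalities on the unit polydisc centered at $x$ give

$$|D_vu(t,x)|\le C_v(1+M(x))^{|v|}\exp\big(C(2+M(x))^d\big).$$

Now apply (3.3) to $f=D_vu(t,\cdot)$, for which $f^\sharp=\mathbf u_t|_v$. For $v=\varnothing$, absorb the prefactor into $C$. The last assertion follows from (4.2) with $x=\varnothing$ and $s=t$. ∎

*Remark 4.1.* Define $\mathbf p|_{\mathbb Y}$ by $\langle\mathbf p|_{\mathbb Y},x\rangle=\langle\mathbf p,x\otimes\mathbb Y\rangle$. Differentiating under the expectation and using Lemma 3.1 gives $\mathbf u_t=\mathbb E[\exp^{\sqcup\!\sqcup}(\mathbf p|_{\mathbb W_{t,T}})]$. So our coefficients are those of AAS.

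### 4.3 Local expansion of the logarithm

Assume that $u(t,\varnothing)\ne0$ for all $t$, and let $\mu=\min_t|u(t,\varnothing)|>0$. The $x$-derivatives of $u$ are jointly continuous, so there is $K>0$ with

$$|u(t,x)-u(t,\varnothing)|\le K\,M(x),\qquad t\in[0,T],\ M(x)\le2^N.\tag{4.4}$$

Hence $u$ has no zero on $[0,T]\times U$, for a small polydisc $U$ centered at $\varnothing$. This set is convex, so $u$ has a unique continuous logarithm $\psi$ on it with $\psi(T,\cdot)=\langle\mathbf p,\cdot\rangle$. It is holomorphic in $x$. Put

$$\boldsymbol\psi_t=\psi(t,\cdot)^\sharp.$$

By Lemma 3.1, $\exp^{\sqcup\!\sqcup}(\boldsymbol\psi_t)=\mathbf u_t$. Thus $\boldsymbol\psi$ is the continuous shuffle logarithm of $\mathbf u$ with $\boldsymbol\psi_T=\mathbf p$.

**Theorem 4.5.** *Let $\mathbf p\in\mathcal B$ and suppose that $u(\cdot,\varnothing)$ has no zero. Let $t\in[0,T]$, $\mathbb X\in G$ and $\varepsilon\in(0,1)$.*

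1. *We have $\|\boldsymbol\psi_t\|_{\mathbb X}<\infty$ if and only if $u(t,\delta_z\mathbb X)\ne0$ for all $|z|\le1$. In that case $u(t,\mathbb X)=\exp\langle\boldsymbol\psi_t,\mathbb X\rangle$. The condition holds whenever $\|\mathbf u_t\|_{\mathbb X}<2|\mathbf u_t^\varnothing|$.*

2. *There is $r=r(\mathbf p,T,\varepsilon)>0$ such that $M(\mathbb X)\le r$ implies*
$$\|\mathbf u_t\|_{\mathbb X}\le(2-\varepsilon)|\mathbf u_t^\varnothing|.\tag{4.5}$$
*Hence $\mathbb E[\exp\langle\mathbf p,\mathbb W_T\rangle\mid\mathcal F_t]=\exp\langle\boldsymbol\psi_t,\mathbb W_t\rangle$ on $\{M(\mathbb W_t)\le r\}$. In particular, this holds for $t\le\tau$, where $\tau=\inf\{s:M(\mathbb W_s)\ge r\}>0$.*

3. *If (4.5) holds, then $\|\boldsymbol\psi_t\|_{\mathbb X}\le|\boldsymbol\psi_t^\varnothing|+\log(1/\varepsilon)$ and, for $v\ne\varnothing$,*
$$\|\boldsymbol\psi_t|_v\|_{\mathbb X}\le C_v\Big(\frac{1+M(\mathbb X)}{\varepsilon\mu}\,\exp\big(C(1+M(\mathbb X))^d\big)\Big)^{|v|}.$$

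*Proof.* (1) The function $\phi(z)=u(t,\delta_z\mathbb X)$ is entire. By Lemma 3.1, near $0$ we have

$$\phi(z)=\exp\Big(\sum_k\langle\boldsymbol\psi_t,\mathbb X\rangle_k\,z^k\Big).$$

If $\phi$ has no zero in the closed unit disc, this logarithm extends holomorphically to a larger disc, so $\|\boldsymbol\psi_t\|_{\mathbb X}<\infty$. Conversely, if $\|\boldsymbol\psi_t\|_{\mathbb X}<\infty$, the identity extends to the closed unit disc. It excludes zeros there, and $z=1$ gives the stated formula. Finally, $|\phi(z)|\ge2|\mathbf u_t^\varnothing|-\|\mathbf u_t\|_{\mathbb X}$ for $|z|\le1$.

(2) For $M(\mathbb X)\le1$, (3.3) and (4.4) give

$$\|\mathbf u_t\|_{\mathbb X}-|\mathbf u_t^\varnothing|=\|u(t,\cdot)-u(t,\varnothing)\|_{\mathbb X}\le2^{N+1}K\,M(\mathbb X).$$

Take $r=\min\{1,(1-\varepsilon)\mu/(2^{N+1}K)\}$. We have $\tau>0$ because $M(\mathbb W_s)$ is continuous and starts at $0$.

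(3) The function $\theta=1-u(t,\cdot)/\mathbf u_t^\varnothing$ vanishes at $\varnothing$ and satisfies $\|\theta\|_{\mathbb X}\le1-\varepsilon$. Near $\varnothing$,

$$\psi=\boldsymbol\psi_t^\varnothing-\sum_{k\ge1}\frac{\theta^k}k,\qquad\frac1u=\frac1{\mathbf u_t^\varnothing}\sum_{k\ge0}\theta^k.$$

Submultiplicativity gives the first bound, and also $\|1/u\|_{\mathbb X}\le1/(\varepsilon\mu)$.

Let $k=|v|\ge1$. Start from $D_i\psi=D_iu/u$ and apply the quotient rule repeatedly. This writes $D_v\psi$ as a linear combination, depending only on $v$, of terms

$$u^{-k}\,(D_{w_1}u)\cdots(D_{w_k}u),\qquad|w_1|+\dots+|w_k|=k,$$

where empty words are allowed. Bound each $\|D_{w_j}u\|_{\mathbb X}$ by (4.3). ∎

### 4.4 Why the expansion is only local: an example

This subsection is not used later. Take the example of AAS, $\langle\mathbf p,\mathbb W_T\rangle=-W_T^4$. Let $\sigma^2=T-t>0$ and $\mathbb X_z=\sum_kz^k\mathtt1^k/k!$. For real $z$, and hence for complex $z$,

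$$u(t,\mathbb X_z)=\frac{e^{-z^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}\,H(z^2),\qquad H(z^2)=\int_{\mathbb R}\cosh(zy/\sigma^2)\,e^{-y^4-y^2/(2\sigma^2)}\,dy.$$

The entire function $H$ has strictly positive Taylor coefficients, and order at most $2/3$ by Young's inequality. By Hadamard's factorization theorem, an entire function of order less than $1$ with finitely many zeros is a polynomial. So $H$ has infinitely many zeros. Since $\delta_z\mathbb X_y=\mathbb X_{zy}$, Theorem 4.5(1) gives $\|\boldsymbol\psi_t\|_{\mathbb X_y}=\infty$ for all large real $y$.

## 5 The linear and Riccati equations

A *solution* is a family of tensors whose coordinates are $C^1$ on $[0,T]$ and satisfy the equation word by word.

### 5.1 Existence for the linear equation

**Theorem 5.1.** *For $\mathbf p\in\mathcal B$, the family $\mathbf u$ of Theorem 4.4 solves (1.1).*

*Proof.* Fix $x\in E$ and $0<h\le t\le T$, and put $Y_s=u(t,x\otimes\mathbb W_s)$. By (4.2) and (4.1), the continuous process $Y$ is bounded on $[0,T]$ by a constant, and $\mathbb EY_h=u(t-h,x)$.

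Let $\rho$ be the first time $|W|$ reaches $1$. Doob's inequality gives $\mathbb P(\rho<h)\le\mathbb EW_h^4=3h^2$. By Lemma 4.1, $x\otimes\mathbb W$ stays in a bounded subset of $E$ up to time $\rho\wedge T$. So (3.2) and bounded convergence give, as $h\downarrow0$,

$$\begin{aligned}u(t-h,x)&=\mathbb EY_{h\wedge\rho}+O(h^2)\\&=u(t,x)+\mathbb E\int_0^{h\wedge\rho}(Au)(t,x\otimes\mathbb W_s)\,ds+O(h^2)\\&=u(t,x)+h\,Au(t,x)+o(h).\end{aligned}$$

Thus the continuous function $u(\cdot,x)$ has left derivative $-Au(\cdot,x)$, which is continuous on $[0,T]$. It is therefore $C^1$, and

$$\partial_tu+Au=0,\qquad u(T,\cdot)=F.\tag{5.1}$$

By Lemma 3.1, the Taylor map turns (5.1) into (1.1). ∎

### 5.2 Uniqueness for the linear equation

Let $W_s^*=\sup_{r\le s}|W_r|$. Conditions (a) and (b) below are the Itô-admissibility of AAS, and (c) is their sub-Gaussian growth condition.

**Definition 5.2.** A solution of $\dot{\boldsymbol\eta}+\mathscr L\boldsymbol\eta=0$ is *admissible* if there are locally bounded functions $f_v$, a constant $c>0$ and a function $g(y)=o(e^{cy^2})$ as $y\to\infty$ such that, for each $s\in[0,T]$:

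- (a) $\|\boldsymbol\eta_t\|_{\mathbb W_s}<\infty$ a.s., for each $t$;
- (b) $\sup_t\|\boldsymbol\eta_t|_v\|_{\mathbb W_s}\le f_v(W_s^*)$ a.s., for each $v\ne\varnothing$;
- (c) $\sup_t|\langle\boldsymbol\eta_t,\mathbb W_s\rangle|\le g(W_s^*)$ a.s.

**Theorem 5.3.** *An admissible solution with $\boldsymbol\eta_T=0$ vanishes identically. For $\mathbf p\in\mathcal B$, the family $\mathbf u$ is the unique admissible solution of (1.1).*

*Proof.* The family $\mathbf u$ satisfies (a) and (b) by (4.3), since $M(\mathbb W_s)\le C(1+W_s^*)^N$ by Lemma 4.1. It satisfies (c) with constant $g$, by (4.2) and (4.1). Differences of admissible solutions are admissible, so only the first assertion remains. We may take each $f_v$ nondecreasing. Choose $h=T/j$, with $j$ an integer so large that $2ch<1$.

**Step 1: Itô's formula.** Let $\ell_s$ be either $\boldsymbol\eta_{a+s}$ for a fixed $a$, or a constant family $\boldsymbol\eta_t|_v$. We claim that, for each $s$, almost surely

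$$\langle\ell_s,\mathbb W_s\rangle=\ell_0^\varnothing+\int_0^s\langle\dot\ell_r+\mathscr L\ell_r,\mathbb W_r\rangle\,dr+\int_0^s\langle\ell_r|_{\mathtt1},\mathbb W_r\rangle\,dW_r.\tag{5.2}$$

For $\ell$ truncated at a finite level, this is the ordinary Itô formula. Since $\dot\ell$ is $-\mathscr L\ell$ or $0$, the integrands are then combinations of partial sums of the series in (b). They converge $dr\otimes d\mathbb P$-a.e. as the level grows, and they are dominated by a finite random variable. Hence both integrals converge in probability. The left side converges by (a) or (b).

**Step 2: a vanishing martingale.** Let $a\in[T-h,T]$. By (5.2), the process $\langle\boldsymbol\eta_{a+s},\mathbb W_s\rangle$, $0\le s\le T-a$, has a version $Z$ that is a continuous local martingale with $Z_{T-a}=0$.

Choose $R>0$ such that $g(y)\le e^{cy^2}$ for $y\ge R$. Until $W^*$ reaches $R$, the integrand of $Z$ is bounded by $f_{\mathtt1}(R)$, so the supremum of $|Z|$ over that period is square integrable. Afterwards (c) gives $|Z_s|\le\exp(c(W_h^*)^2)$, first for rational $s$ and then for all $s$ by continuity. This bound is integrable, because $\mathbb P(W_h^*\ge y)\le2e^{-y^2/(2h)}$ and $2ch<1$.

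So $Z$ is a martingale, and $Z\equiv0$. Taking $a=t-s$, we obtain for each $t\in(T-h,T]$ that

$$\langle\boldsymbol\eta_t,\mathbb W_s\rangle=0\quad\text{a.s., for each }s\in[0,t-T+h].$$

**Step 3: identification.** Fix such a $t$. Call a word $v$ *null* if $\langle\boldsymbol\eta_t|_v,\mathbb W_s\rangle=0$ a.s. for almost every $s\in[0,t-T+h]$. By Step 2, the empty word is null.

If $v$ is null, the right side of (5.2) with $\ell=\boldsymbol\eta_t|_v$ is a continuous semimartingale that vanishes on this interval. Its initial value, martingale part and drift are therefore zero:

$$\boldsymbol\eta_t^v=0,\qquad\langle\boldsymbol\eta_t|_{\mathtt1v},\mathbb W_s\rangle=0,\qquad\langle\boldsymbol\eta_t|_{\mathtt0v}+\tfrac12\boldsymbol\eta_t|_{\mathtt{11}v},\mathbb W_s\rangle=0\qquad ds\otimes d\mathbb P\text{-a.e.}$$

The second identity says that $\mathtt1v$ is null. Applied again, it says that $\mathtt{11}v$ is null. The third then shows that $\mathtt0v$ is null. By induction every word is null, and the first identity gives $\boldsymbol\eta_t=0$.

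By continuity, $\boldsymbol\eta=0$ on $[T-h,T]$. Repeat the argument with $T-h,T-2h,\dots,h$ in place of $T$. ∎

### 5.3 The Riccati equation

As in AAS, a solution of (1.2) is *admissible* if its shuffle exponential is an admissible solution of (1.1).

**Theorem 5.4.** *Let $\mathbf p\in\mathcal B$ and suppose that $u(\cdot,\varnothing)$ has no zero. Then the family $\boldsymbol\psi$ of Section 4.3 is the unique admissible solution of (1.2).*

*Proof.* On $[0,T]\times U$, the logarithm $\psi$ is $C^1$ in $t$, with $\partial_t\psi=\partial_tu/u$. Substituting $u=e^\psi$ in (5.1) gives

$$\partial_t\psi+A\psi+\tfrac12(D_{\mathtt1}\psi)^2=0,\qquad\psi(T,\cdot)=\langle\mathbf p,\cdot\rangle.$$

The Taylor map turns this into (1.2). The solution is admissible because $\exp^{\sqcup\!\sqcup}(\boldsymbol\psi)=\mathbf u$.

By Theorem 5.3, any other admissible solution also has exponential $\mathbf u$. The difference of the two takes values in $2\pi\mathrm i\mathbb Z\,\varnothing$, is continuous, and vanishes at $T$. Hence it is zero. ∎

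### 5.4 Recentering

For $\mathbb X\in G$, the left shift ${}_{\mathbb X}|\mathbf p=\sum_{v,w}\mathbb X^v\mathbf p^{vw}\,w$ has degree at most $N$ and satisfies $\langle{}_{\mathbb X}|\mathbf p,x\rangle=\langle\mathbf p,\mathbb X\otimes x\rangle$.

**Theorem 5.5.** *Let $\mathbf p\in\mathcal B$ and $\mathbb X\in G$, and suppose that $u(\cdot,\mathbb X)$ has no zero on $[0,T]$. Then the Riccati equation with terminal value ${}_{\mathbb X}|\mathbf p$ has a unique admissible solution $\boldsymbol\psi^{\mathbb X}$, and*

$$u(s,\mathbb X)=\exp\big((\boldsymbol\psi_s^{\mathbb X})^\varnothing\big),\qquad s\in[0,T].$$

*In particular, for each $t$, on the event that $u(\cdot,\mathbb W_t)$ has no zero,*

$$\mathbb E[\exp\langle\mathbf p,\mathbb W_T\rangle\mid\mathcal F_t]=\exp\big((\boldsymbol\psi_t^{\mathbb W_t})^\varnothing\big).$$

*Proof.* We have $M(\mathbb X\otimes x)\le C_{\mathbb X}(1+M(x))$. Replacing $x$ by $\mathbb X\otimes x$ in (4.1) shows that ${}_{\mathbb X}|\mathbf p$ also satisfies (4.1), with another constant. No other property of $\mathcal B$ was used, so Theorem 5.4 applies to ${}_{\mathbb X}|\mathbf p$, whose transform is $u(s,\mathbb X\otimes x)$. Evaluate at $x=\varnothing$. For the last assertion, take $\mathbb X=\mathbb W_t(\omega)$ and $s=t$. ∎

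*Remark 5.1.* Our hypothesis is that of the first assertion of Theorem 5.11 in AAS. It holds when $u$ does not vanish, as assumed in their Theorem 3. The last sentence of their Theorem 5.11 asks only that $u(t,\mathbb W_t)\ne0$ a.s. for each $t$. Taken literally, this does not ensure that an admissible solution exists.

To see this, let $T=1$ and $\langle\mathbf p,\mathbb W_1\rangle=-a(W_1^2-1)^2+\mathrm i\pi W_1$. Then

$$u(s,\varnothing)=\mathbb E\big[e^{-a(W_{1-s}^2-1)^2}\cos(\pi W_{1-s})\big].$$

This is positive at $s=1$. For large $a$ it is negative at $s=0$, since the weight concentrates near $\pm1$. So it vanishes at some intermediate time, and by Theorem 5.3 no admissible $\boldsymbol\psi^{\mathbb W_0}$ exists. Yet $u(t,\mathbb W_t)$ is an entire function of $W_t$ with nonzero mean, so it is a.s. nonzero for each $t$.

## Appendix A. Proof of the signature bound

*Proof of Lemma 4.1.* For a word $v$, put

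$$I_k(h)=\int_0^h\mathbb W_s^v\,\frac{(W_h-W_s)^k}{k!}\,ds.$$

This is a polynomial in $W_h$ whose coefficients are adapted and $C^1$ in $h$. For $k\ge1$ the integrand vanishes at $s=h$, so the Stratonovich chain rule gives $dI_k=I_{k-1}\circ dW$. Since $I_0=\mathbb W^{v\mathtt0}$, it follows that $I_k=\mathbb W^{v\mathtt0\mathtt1^k}$.

Write $w=\mathtt1^{k_0}\mathtt0\,\mathtt1^{k_1}\mathtt0\cdots\mathtt0\,\mathtt1^{k_j}$, with $k_0+\dots+k_j=k$. Starting from $\mathbb W_h^{\mathtt1^{k_0}}=W_h^{k_0}/k_0!$ and iterating, we obtain

$$\mathbb W_h^w=\int_{0<t_1<\dots<t_j<h}\ \prod_{l=0}^j\frac{(W_{t_{l+1}}-W_{t_l})^{k_l}}{k_l!}\;dt_1\cdots dt_j,\qquad t_0=0,\ t_{j+1}=h.\tag{A.1}$$

The modulus of the integrand is at most

$$\big(2\max_l|W_{t_l}|\big)^k\le2^k\sum_{l=1}^{j+1}|W_{t_l}|^k.$$

If $w$ ends with $\mathtt0$, then $k_j=0$ and the index $l=j+1$ can be dropped. Integrating over the cube $[0,h]^j$ gives both claims. ∎
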